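\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Digit sums of polynomial values]{Digit sums of polynomial values in residue classes: a proof by a single carry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $s_q$ be the sum-of-digits function in base $q\geq 2$, let $m\geq 2$ be coprime to $q-1$, and let $p\in\mathbb{Z}[x]$ have degree $h\geq 3$ and map $\mathbb{N}$ into itself. Stoll (2012) proved that each residue class modulo $m$ contains $s_q(p(n))$ for $\gg N^{4/(3h+1)}$ integers $n<N$. We give a simpler proof, based on a linear substitution and one carry, which yields the larger bound $\gg N^{2/(h+1)}$. We also recover Stoll's numerical constants for monomials, by a shortened form of his construction.
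\end{abstract}

\maketitle

\section{Introduction}

Fix integers $q,m\geq 2$ with $(m,q-1)=1$, and let $s_q(n)$ be the sum of the base-$q$ digits of $n$. Gelfond~\cite{Ge67} showed that $s_q$ is equidistributed modulo $m$ along every arithmetic progression, and asked what happens along polynomials of higher degree. Equidistribution is known for squares, by Mauduit and Rivat~\cite{MR09}, and for cubes when $q=m=2$, by Spiegelhofer~\cite{Sp23}. It also holds when the base is large in terms of the degree. This goes back to work of Drmota, Mauduit and Rivat~\cite{DMR11} on prime bases, and was recently proved for all large bases by Drmota, M\"ullner and Rivat~\cite{DMR26}.

For arbitrary base and degree the question is open, and one looks for lower bounds. Throughout, $p(x)=a_hx^h+\cdots+a_0\in\mathbb{Z}[x]$ has degree $h\geq 3$ and satisfies $p(\mathbb{N})\subset\mathbb{N}$. For $g\in\mathbb{Z}$ we put
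$$R_g(N)=\#\{0\leq n<N:\ s_q(p(n))\equiv g \bmod m\}.$$

\begin{theo}[Dartyge \& Tenenbaum (2006), \cite{DT06}]
For every $g$ and all large $N$ one has $R_g(N)\gg_{q,m,p}N^{2/h!}$.
\end{theo}

Building on his work with Hare and Laishram~\cite{HLS11}, Stoll obtained an exponent of order $1/h$.

\begin{theo}[Stoll (2012), \cite{St12}]\label{stoll}
There are $C>0$ and $N_0\geq 1$, depending only on $q,m,p$, such that $R_g(N)\geq CN^{4/(3h+1)}$ whenever $g\in\mathbb{Z}$ and $N\geq N_0$. For $p(x)=x^h$, admissible values are
\begin{align*}
N_0&=q^{3(2h+m)}\bigl(2hq^2(6q)^h\bigr)^{3h+1},\\
C&=\bigl(16hq^5(6q)^h\,q^{(24h+12m)/(3h+1)}\bigr)^{-1}.
\end{align*}
\end{theo}

Stoll substitutes into $p$ a cubic with four free coefficients. His key lemma says that the powers of this cubic have exactly one negative coefficient each. From it he derives the bound first for monomials and then for general $p$.

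The purpose of this note is to show that a linear substitution with positive coefficients is enough for the lower bound. There are then no signs to control, all polynomials are treated at once, and the exponent improves.

\begin{theo}\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] There are $C>0$ and $N_0\geq 1$, depending only on $q,m,p$, such that
$$R_g(N)\geq CN^{2/(h+1)}\qquad (g\in\mathbb{Z},\ N\geq N_0).$$
\item[(ii)] If $p(x)=x^h$ and $N=q^{3(2h+m)}V^{3h+1}$ with a real number $V\geq 2h7^h$, then
$$R_g(N)\geq \frac{V^4}{162\,h\,7^h}\qquad (g\in\mathbb{Z}).$$
\end{enumerate}
\end{theo}

This contains all of Theorem~\ref{stoll}. Indeed $2/(h+1)>4/(3h+1)$, and in terms of $V$ Stoll's statement on monomials reads $R_g(N)\geq V^4/(16hq^5(6q)^h)$ for $V\geq 2hq^2(6q)^h$, which is weaker than (ii). To our knowledge the exponent in (i) is new.

The idea behind (i) is visible in the decimal sums
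$$9999+10=10009,\qquad 9999+100=10099,\qquad 9999+1000=10999.$$
In Taylor's formula $p(Aq^k+B)=p(B)+Ap'(B)q^k+\cdots$ we arrange that the leading digits of $p(B)$ fall on a run of digits $q-1$ near the end of $Ap'(B)$, and that nothing else overlaps. Lowering $k$ by one then raises the digit sum by $q-1$.

Varying the length of a run of digits $q-1$ is the device of~\cite{HLS11} and~\cite{St12}. An overlap confined to the first two Taylor terms was used by Popoli~\cite[Sections 2 and 3]{Po20} to bound the maximum order complexity of binary sequences along monic polynomials. Where he needs a long run, he obtains it from a cubic of Stoll's type. Here the run comes from two congruences on $A$ and $B$, which leave both numbers free to vary over long intervals.

Part (ii) serves only to reproduce the numerical values in Theorem~\ref{stoll}. The proof of (i) is effective, but its threshold is at least $q^{2(h+1)m}$, whereas Stoll's grows with $m$ like $q^{3m}$. For (ii) we therefore keep Stoll's cubic and his way of counting, and we replace his key lemma by the one-line estimate~\eqref{norm}.

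\section{Proof of Theorem~\ref{main}}

We use only the following standard identities (compare~\cite{HLS11}).

\begin{prop}
For integers $\alpha,j\geq 0$ and $\beta$,
\begin{align}
s_q(\alpha q^j+\beta)&=s_q(\alpha)+s_q(\beta) &&(0\leq\beta<q^j),\label{plus}\\
s_q(\alpha q^j-\beta)&=s_q(\alpha-1)+j(q-1)-s_q(\beta-1) &&(\alpha\geq 1,\ 1\leq\beta\leq q^j).\label{minus}
\end{align}
\end{prop}

\begin{proof}
The first identity is concatenation of digits. For the second, apply the first to $(\alpha-1)q^j+\bigl((q^j-1)-(\beta-1)\bigr)$, and note that subtracting $\beta-1$ from $q^j-1$ requires no borrow.
\end{proof}

We begin with (i). Since $a_h>0$, the polynomial $p(x+e)$ has positive coefficients for a large enough $e\in\mathbb{N}$. This translation affects only $C$ and $N_0$, so we assume that all $a_i$ are positive. Fix, in this order, a set $J$ of $m$ consecutive positive integers, a power $Q$ of $q$, and a real number $0<\delta<1$ such that
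\begin{equation}\label{param}
a_1\leq q^j\ \text{ and }\ a_hq^j<Q\quad (j\in J),\qquad a_h\bigl((1+2\delta)^h-1\bigr)<1/Q.
\end{equation}
Let $w$ be a power of $q$ that is sufficiently large in terms of $q,m,p$, and consider the pairs of integers $(A,B)$ with
\begin{equation}\label{pairs}
0<A\leq\delta w,\qquad w<B\leq w+\delta w,\qquad A\equiv-1,\quad B\equiv 0 \pmod Q.
\end{equation}

\begin{lem}\label{carry}
For each such pair, the integers $n_j=Aw^hq^{-j}+B$, $j\in J$, satisfy
$$s_q(p(n_j))=j(q-1)+M,$$
where $M$ does not depend on $j$.
\end{lem}

\begin{proof}
Write
$$p(Ax+B)=a_hw^h+c_0+c_1x+\cdots+c_hx^h.$$
The $c_i$ are nonnegative integers, because $A>0$ and $B>w$. Setting $x=1$ and using~\eqref{param}, we get for large $w$
$$c_0+\cdots+c_h\leq p\bigl((1+2\delta)w\bigr)-a_hw^h<w^h/Q.$$
Also $c_1=Ap'(B)\equiv-a_1\pmod Q$, so that $c_1=yQ-a_1$ with an integer $y\geq 1$.

Put $X=w^hq^{-j}$. Then $a_hw^h=a_hq^jX$, and hence
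$$p(n_j)=c_0+\bigl(yQ+a_hq^j-a_1\bigr)X+c_2X^2+\cdots+c_hX^h.$$
Here $X$ is a power of $q$. As $q^j\leq Q/2$, for large $w$ each coefficient is less than $w^h/Q+Q\leq 2w^h/Q\leq X$. Moreover $0\leq a_hq^j-a_1<Q$. Thus~\eqref{plus} gives
$$s_q(p(n_j))=s_q(a_hq^j-a_1)+s_q(y)+\sum_{i\neq 1}s_q(c_i).$$
Only the first term depends on $j$, and~\eqref{minus} applies to it.
\end{proof}

Since $(m,q-1)=1$, every pair in~\eqref{pairs} has an index $j\in J$ with $s_q(p(n_j))\equiv g\bmod m$. For large $w$ we have $B<w^hq^{-j}$, so $j$ and $n_j$ together determine $(A,B)$, and $n_j<(A+1)w^h\leq w^{h+1}$. There are at least $\lfloor\delta w/Q\rfloor^2$ pairs, whence
$$R_g(w^{h+1})\geq\frac1m\left\lfloor\frac{\delta w}{Q}\right\rfloor^2.$$
Taking for $w$ the largest power of $q$ with $w^{h+1}\leq N$ proves (i).

\bigskip

For (ii), put $U=\lfloor V/2\rfloor\geq h7^h$. As in~\cite{St12}, consider
$$t(x)=u(x)-b_1x,\qquad u(x)=b_3x^3+b_2x^2+b_0,$$
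where we take integers $U\leq b_0,b_2,b_3<2U$ and $1\leq b_1\leq U/(h7^h)$. Let $\|\cdot\|$ be the sum of the absolute values of the coefficients of a polynomial. This norm is submultiplicative and $\|u\|\leq\|t\|\leq 7U$, so factoring out $t-u$ gives
\begin{equation}\label{norm}
\|t^h-u^h\|\leq hb_1(7U)^{h-1}<U^h.
\end{equation}
Each $i$ with $2\leq i\leq 3h$ is a sum of $h$ terms from $\{0,2,3\}$, so $x^i$ has coefficient at least $U^h$ in $u^h$. Writing $t^h=\sum f_ix^i$, we conclude that $f_2,\ldots,f_{3h}>0$. Also $f_0=b_0^h>0$, $f_1=-hb_1b_0^{h-1}<0$, and $|f_i|\leq(7U)^h<(q^2V)^h$ for all $i$.

Let $k$ run through the $m$ consecutive integers with $(q^2V)^h\leq q^k<q^m(q^2V)^h$. By~\eqref{plus},
$$s_q\bigl(t(q^k)^h\bigr)=s_q\bigl(f_2q^k-|f_1|\bigr)+\sum_{i\neq 1,2}s_q(f_i),$$
and by~\eqref{minus} this is congruent to $g$ modulo $m$ for one of these $k$. The corresponding $n=t(q^k)$ has the digits $b_3,\ b_2-1,\ q^k-b_1,\ b_0$ in base $q^k$, so
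$$Uq^{3k}\leq n<2Uq^{3k}<Vq^{3m}(q^2V)^{3h}=N.$$
The first two inequalities recover $k$ from $n$, and the digits then recover the $b_i$. Distinct quadruples therefore give distinct $n$. Since $U\geq V/3$, we obtain
$$R_g(N)\geq U^3\left\lfloor\frac{U}{h7^h}\right\rfloor\geq\frac{U^4}{2h7^h}\geq\frac{V^4}{162\,h\,7^h},$$
which is (ii).\qed

\end{document}
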